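\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Optimal Dynamic Approximation via Truncated\\ Signature Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
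\vspace{-1.2cm}

\begin{abstract}
We determine how many signature levels are needed to reproduce the dynamics of a path-dependent controlled differential equation (CDE) in $\RR^m$. For vector fields that are Lipschitz in the $\beta$-H\"older norm, a fixed initial history and a bounded set of Lipschitz controls, signature CDEs of level $N$ with drift and smooth readout attain the uniform error $O(D_N^{-(1-\beta)})$. Here $D_N\asymp (m+1)^N/N$ is the dimension of their state space, so convergence is exponential in $N$. The rate is optimal among all finite-dimensional systems: for one explicit equation, no differential equation with $D_N$ state variables improves on it by more than a constant. It cannot be reached by approximating the vector field, where the error can be as large as $\exp(-C\log^2N)$. Instead, the approximating system uses feedback to write its own history into the signature. For stochastic equations the level need not grow at all: we prove that level two is dynamically universal for every continuous semimartingale driver. Dynamic universality of signature SDEs with elementary readouts follows.
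\end{abstract}

\tableofcontents

\section{Introduction}

Memory enters a dynamical model whenever a signal needs time to travel, a material retains its past deformations, or an agent reacts to a record of observations. The state of such a system is a whole trajectory. Its evolution is described by a \emph{path-dependent controlled differential equation} (CDE)
\begin{equation}\label{eq:target}
\dd y_t=f(t,y)\dd\hat x_t,\qquad t\in[0,1],\qquad y_0=0\in\RR^m .
\end{equation}
Here $x$ is a control in $\RR^d$, $\hat x_t=(t,x_t)$ is its time augmentation, and the matrix $f(t,y)$ depends on $y|_{[0,t]}$. To compute with \eqref{eq:target}, one replaces the trajectory by finitely many numbers that can be updated as time passes. The basic question is how many numbers are needed.

Carrondo, Cuchiero, Hager and Harang \cite{CCHH} proposed a canonical choice, the truncated signature of the solution. It leads to the \emph{signature CDE} (Sig-CDE) of level $N$,
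\begin{equation}\label{eq:sigcde}
\dd y^F_t=F\big(S^N(\hat y^F)_{0,t}\big)\dd\hat x_t,\qquad y^F_0=0 .
\end{equation}
The memory is updated by a fixed linear equation, and only the \emph{readout} $F$ depends on the target. They proved \emph{dynamic universality}: as $N\to\infty$, such equations approximate the solutions of \eqref{eq:target} uniformly over bounded sets of Lipschitz controls, even with readouts of the elementary form $c_0+c_1\sigma(\langle\ell,\cdot\rangle)$. Their theorem is qualitative, and it raises three questions.
\begin{enumerate}
\item \emph{Rate.} Which level is needed for accuracy $\eps$?
\item \emph{Efficiency.} The dimension $D_N$ of the state grows exponentially in $N$. Would another finite-dimensional system make better use of the same number of variables?
\item \emph{Noise.} Are signature SDEs (Sig-SDEs) dynamically universal? This is recorded as not yet established in \cite[Section~1.1]{CCHH}.
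\end{enumerate}

The proof in \cite{CCHH} approximates the vector field and then applies a stability estimate. Along this route the first two questions have discouraging answers. For some Lipschitz vector fields, no function of the level-$N$ signature is closer than $\exp(-C\log^2N)$; see Proposition~\ref{prop:static}. The dimension needed for accuracy $\eps$ then exceeds every power of $1/\eps$.

We show that the dynamics can be approximated far better than the vector field. If $f$ is Lipschitz in the $\beta$-H\"older norm, then
\begin{equation}\label{eq:rate}
\inf_F\ \sup_{|\dot x|\le1}\ \|y^F(x)-y(x)\|_\beta\ \lesssim\ D_N^{-(1-\beta)}\ \asymp\ \Big(\frac{N}{(m+1)^N}\Big)^{1-\beta},
\end{equation}
and in the worst case no system of dimension $D_N$ does better. A level of order $\log(1/\eps)$ is thus both sufficient and necessary.

The gain comes from the closed loop. The path whose signature appears in \eqref{eq:sigcde} is produced by the equation itself, and the readout is free to bend it. Small bends move the signature in every direction other than time. The signature can therefore serve as a \emph{writable memory}, and a general position argument shows that it can hold about $D_N/2$ real numbers. The difficulty is that the same path must simultaneously follow the target, carry the memory, and take in an infinite-dimensional control that disturbs every signature coordinate. We resolve this by reading the control with a very small gain and amplifying only the measured quantity. In summary, we obtain:
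\begin{enumerate}[(i)]
\item a simulation theorem, by which a Sig-CDE reproduces an $n$-step causal scheme to any accuracy as soon as $D_N>2nm$ (Proposition~\ref{prop:sim}),
\item the rate \eqref{eq:rate}, with a matching lower bound for all finite-dimensional systems (Theorem~\ref{thm:main}),
\item a separation between static and dynamic approximation (Proposition~\ref{prop:static}),
\item dynamic universality of Sig-SDEs of level two for arbitrary continuous semimartingale drivers, and, as a consequence, of Sig-SDEs with elementary readouts (Theorem~\ref{thm:sde} and Corollary~\ref{cor:elem}).
\end{enumerate}

The scope of \eqref{eq:rate} differs from that of \cite[Theorem~4.7]{CCHH} in three ways. The initial history is fixed, which Proposition~\ref{prop:static} shows to be necessary. The approximating equation has a drift. Finally, the readouts are general smooth functions or neural networks, and we obtain no bound on their derivatives. Our results measure the level and the state dimension, and say nothing about numerical conditioning. We do not claim an exponential rate for a single elementary readout.

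\subsection{Related Literature}

We group earlier work by theme and indicate the ideas that we borrow.

\paragraph{Universality of signatures.} The density of linear functionals of iterated integrals goes back to Fliess \cite{Fliess} and Sussmann \cite{Sussmann}; see \cite{LLN} for the formulation used in learning and \cite{CST} for weighted spaces. Rates in the truncation level for signature expansions of particular classes of functionals were recently studied in \cite{HSSWZ,ABPR}. In these works the input path is given, so the mechanism used here is not available. Our negative result for given paths is a consequence of a theorem of Dud\'ik and Schulman \cite{DS} on words with the same subsequences.

\paragraph{Signature-based dynamics.} The closest work is \cite{CCHH}, from which we take the setting and the questions. Sig-SDEs were developed in \cite{CSFT}, following \cite{ASS}. Solutions of SDEs can also be approximated by linear functionals of the signature of the driving noise; see \cite{CP}. That is an open-loop statement, whereas the coefficients of a Sig-SDE see only the solution. An accompanying work on Sig-SDEs is announced in \cite{CCHH}, and we have not seen it.

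\paragraph{Finite-dimensional approximation of memory.} Spline schemes for retarded systems \cite{KS} and banks of linear filters \cite{VKE,HiPPO} are designed to store a history economically. Theorem~\ref{thm:main} says that, in the worst case and in closed loop, none of them beats the signature by more than a constant. The lower bound uses the Borsuk--Ulam method for nonlinear widths \cite{DHM}, with the family of test functions from Pinkus's proof of the Hobby--Rice theorem \cite{Pinkus}.

\paragraph{Control theory and embeddings.} Our construction uses three classical tools: accessibility in the sense of Sussmann and Jurdjevic \cite{SJ}, feedback linearization \cite{Isidori}, and Whitney's embedding argument with generic linear perturbations, as in \cite{SYC}. The idea that a controller can transmit information through slight changes of its action is familiar from decentralized control \cite{Wits,Bismut}.

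\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:paths} fixes the class of target equations and Section~\ref{sec:sig} the class of approximating equations. Section~\ref{sec:gp} contains the geometric lemma that lets us store information in a signature.

\subsection{Paths, Controls and Vector Fields}\label{sec:paths}

Fix $m,d\ge1$ and $\beta\in[0,1)$, and put $p=1/(1-\beta)$. Paths start at $0$, and the \emph{speed} of a path is its Lipschitz constant. Matrices carry the operator norm. We write
\[
\|y\|_{\beta;[0,t]}=\sup_{0\le r<s\le t}\frac{|y_s-y_r|}{|s-r|^\beta},\qquad \|y\|_\beta=\|y\|_{\beta;[0,1]} .
\]
For $\beta=0$ this is equivalent to the supremum norm. H\"older's inequality gives
\begin{equation}\label{eq:morrey}
\|y\|_{\beta;[0,t]}\le\|\dot y\|_{L^p(0,t)} .
\end{equation}
Let $\cX$ be the set of controls $x:[0,1]\to\RR^d$ of speed at most one, so that $|\dot{\hat x}|\le\sqrt2$. Given $M,L>0$, we put $R=2M$ and assume that $f(t,y)\in L(\RR^{1+d},\RR^m)$ is continuous in $t$ and satisfies
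\begin{equation}\label{eq:H}
|f(t,y)|\le M,\qquad |f(t,y)-f(t,z)|\le L\|y-z\|_{\beta;[0,t]}
\end{equation}
for all paths $y,z$ of speed at most $R$. By \eqref{eq:morrey}, Picard iteration converges on this set of paths. Hence \eqref{eq:target} has a unique solution $y(x)$ there for each $x\in\cX$.

\begin{remark}
Every equation covered by \cite[Theorem~3.1]{CCHH}, with a fixed history $w$ and a bounded set of Lipschitz controls, reduces to this setting. The a priori estimate of \cite[Section~3.2]{CCHH} bounds $|f|$ by some $M$ along all solutions. Composing $f$ with the projection onto the matrices of norm at most $M$ leaves the solutions unchanged. Continuations of $w$ with bounded speed form a compact set in the topology used there, which gives the Lipschitz bound. The history itself can be absorbed into $f$, and it changes the signature only by a fixed left translation. It remains to rescale time and the control.
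\end{remark}

\subsection{Truncated Signatures and Readouts}\label{sec:sig}

Let $\GG=G^N(\RR^{1+m})$ be the free step-$N$ nilpotent group, and let $\fg$ be its Lie algebra, with generators $e_0,\dots,e_m$; see \cite[Chapter~7]{FV}. We identify $\RR^m$ with the span of $e_1,\dots,e_m$. The logarithm identifies $\GG$ with $\RR^{D_N}$, and Witt's formula gives
\[
D_N\sim\frac{(m+1)^{N+1}}{mN}\quad(N\to\infty),\qquad D_N\ge D_2=\tfrac12(m+1)(m+2)>2m\quad(N\ge2).
\]
Distances in $\GG$ are Euclidean in these coordinates. Let $V_i(g)=g\otimes e_i$ be the left-invariant vector fields. For a Lipschitz path $y$, the signature $g_t=S^N(\hat y)_{0,t}$ solves $\dot g=V_0(g)+\sum_{i\ge1}\dot y^iV_i(g)$ with $g_0=\mathbf 1$. Thus \eqref{eq:sigcde} is the system
\begin{equation}\label{eq:lift}
\dot g=V_0(g)+\sum_{i=1}^m\dot y^iV_i(g),\qquad \dot y=F(g)\dot{\hat x}.
\end{equation}
If $F$ is bounded and locally Lipschitz, then $g$ stays in a compact set and the solution is unique and global.

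Time is a coordinate of the signature, namely $\tau(g)=\langle e_0,g\rangle$. The level sets $\GG_t=\tau^{-1}(t)$ have dimension $D_N-1$. The set $\GG_0$ is a normal subgroup, and its Lie algebra $\fg_0$ is the ideal generated by $e_1,\dots,e_m$.

A \emph{piecewise readout} is specified by a finite partition of $[0,1]$ into intervals and, for each interval $J$, a function in $C_c^\infty(\GG)$ that is used while $\tau(g)\in J$. The next two lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:stab}
Let $F$ be a piecewise readout.
\begin{enumerate}[(a)]
\item For the solution of \eqref{eq:lift} on $[s,1]$, the pair $(g,\dot y)\in L^\infty$ is a locally Lipschitz function of $g_s\in\GG_s$, uniformly in $x\in\cX$.
\item For every $\eps>0$ there is $\tilde F\in C_c^\infty(\GG)$ with $\sup_{x\in\cX}\|\dot y^{\tilde F}-\dot y^F\|_{L^p}\le\eps$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:access}
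For every $\theta>0$ there are an open ball $U\subset\RR^{D_N-1}$ centered at $0$ and a smooth map $u:[0,\theta]\times U\to\RR^m$, with $u(0,\cdot)=0$ and $|\partial_tu|\le1$, such that
\[
\Xi(\mu)=S^N\big(\hat u(\cdot,\mu)\big)_{0,\theta}
\]
is a diffeomorphism from $U$ onto an open subset of $\GG_\theta$.
\end{lemma}

\subsection{Embeddings and General Position}\label{sec:gp}

Let $Q$ be a compact subset of a Euclidean space. A map into $\GG$ is an \emph{embedding of $Q$} if it is smooth near $Q$, injective on $Q$, and has injective differential at every point of $Q$. We use two standard facts. First, this property is stable under perturbations that are small in $C^1$ near $Q$. Second, an embedding of $Q$ also embeds a neighborhood of $Q$. Consequently, every smooth function of the parameter agrees near $Q$ with the pullback of a function in $C_c^\infty(\GG)$.

The following lemma says that a short, slow motion puts a family of signatures in general position. Afterwards the members of the family stay apart while they move along straight lines, and displacements of $y$ can be told apart from changes of the parameter.

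\begin{lemma}\label{lem:gp}
Let $0<\theta<h$, and let $u,U$ be as in Lemma~\ref{lem:access}. Let $Q\subset\RR^q$ be compact, let $\Gamma$ be an embedding of $Q$ with values in $\GG_s$, and let $\lambda:\RR^q\to\RR^m$ be linear. If $2q+m<D_N-1$, there is an affine map $\mu:\RR^q\to\RR^{D_N-1}$ with $\mu(Q)\subset U$ such that
\[
\Phi(t,a)=\Gamma(a)\,S^N\big(\hat u(\cdot,\mu(a))\big)_{0,t-s}
\]
is an embedding of $[s,s+\theta]\times Q$, and
\[
\Psi(t,a,\zeta)=\Phi(s+\theta,a)\exp\big((t-s-\theta)(e_0+\lambda(a))\big)\exp(\zeta),\qquad\zeta\in\RR^m,
\]
is an embedding of $[s+\theta,s+h]\times Q\times\{0\}$.
\end{lemma}

\begin{proof}
Since $\tau\circ\Phi=\tau\circ\Psi=t$, it suffices to check injectivity and the rank condition for each fixed $t$. The case $q=0$ is immediate, so let $q\ge1$ and write $\mu(a)=\mu_0+Ea$.

For $(\mu_0,E)=0$, the map $\Phi(t,\cdot)$ is $\Gamma$ followed by a right translation, so $\Phi$ is an embedding. It remains one for $(\mu_0,E)$ in a small open ball $\mathcal O$ around $0$. We show that $\Psi$ is an embedding for almost every $(\mu_0,E)\in\mathcal O$. Below, $t\in\RR$ and $a,a'$ range over a small neighborhood of $Q$. Put
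\[
G(t,a,\mu)=\Gamma(a)\,\Xi(\mu)\exp\big((t-s-\theta)(e_0+\lambda(a))\big).
\]
For fixed $(t,a)$, the map $\mu\mapsto G(t,a,\mu)$ is a local diffeomorphism into $\GG_t$.

Injectivity can fail only if, for some $t$ and some $a\ne a'$,
\[
G(t,a',\mu(a'))^{-1}\,G(t,a,\mu(a))=\mathbf 1 .
\]
The left side takes values in $\GG_0$. It is a submersion in $(\mu_0,E)$, because $\mu(a)$ can be varied freely while $\mu(a')$ is kept fixed. The solutions $(t,a,a',\mu_0,E)$ therefore form a manifold of dimension $\dim\mathcal O+(2q+1)-(D_N-1)<\dim\mathcal O$. Its projection to $\mathcal O$ is a null set.

The differential of $\Psi(t,\cdot,\cdot)$ is injective on the $\zeta$-directions. So the rank condition can fail only if, for some $(t,a)$, some unit vector $v\in\RR^q$ and some $\zeta\in\RR^m$,
\[
G^{-1}\big(\partial_aG\,v+\partial_\mu G\,Ev\big)+\zeta=0,
\]
where $G$ and its derivatives are evaluated at $(t,a,\mu(a))$. The left side takes values in $\fg_0$. It is a submersion in $(\mu_0,E)$, because $Ev$ can be varied freely while $\mu(a)$ is kept fixed. The variables $(t,a,v,\zeta)$ have total dimension $2q+m<D_N-1$. So the exceptional parameters again form a null set.
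\end{proof}

\section{Signature Controlled Differential Equations}\label{sec:cde}

We compare Sig-CDEs with arbitrary finite-dimensional systems. A \emph{model of dimension $D$} is a system
\begin{equation}\label{eq:model}
\dd z_t=B(t,z_t)\dd\hat x_t,\qquad \dd\tilde y_t=F(t,z_t)\dd\hat x_t,\qquad z_0\in\RR^D\text{ fixed}.
\end{equation}
We require that $B$ and $F$ be continuous, that $B$ be locally Lipschitz in $z$, and that solutions exist on $[0,1]$ for all $x\in\cX$. This class contains the systems with linear feedback of \cite[Section~1]{CCHH}, as well as systems with nonlinear latent dynamics. By \eqref{eq:lift}, a Sig-CDE of level $N$ is a model of dimension $D_N$. Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $f$ satisfy \eqref{eq:H}. For every $N\ge2$ there is a readout $F\in C_c^\infty(\GG)$ such that
\[
\sup_{x\in\cX}\|y^F(x)-y(x)\|_\beta\le C\,D_N^{-(1-\beta)},
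\]
where $C$ depends only on $M,L,m$ and $\beta$.
\item There is a vector field $f_*$, satisfying \eqref{eq:H} with $M=2$ and $L=1$, such that for every $D\ge1$ every model of dimension $D$ has error
\[
\sup_{x\in\cX}\|\tilde y(x)-y(x)\|_\beta\ge\tfrac1{108}\,(D+1)^{-(1-\beta)} .
\]
\end{enumerate}
In particular, the best error of level-$N$ Sig-CDEs for $f_*$ has exact order $\big(N(m+1)^{-N}\big)^{1-\beta}$.
\end{theorem}

Section~\ref{sec:sim} contains the central construction, and Section~\ref{sec:upper} deduces (i) from it. Part (ii) is proved in Section~\ref{sec:lower}. Section~\ref{sec:static} shows that the closed loop is indispensable.

\subsection{Simulation of Causal Schemes}\label{sec:sim}

Fix $n\ge1$, put $h=1/n$ and $t_k=kh$, and let $K\subset\RR^m$ be the closed ball of radius $R$ around $0$. For $0\le k<n$, let
\[
A_k:[t_k,t_{k+1}]\times K^k\to L(\RR^{1+d},\RR^m)
\]
be continuous with $|A_k|\le M$. For $x\in\cX$, define $a_0=0$ and
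\begin{equation}\label{eq:scheme}
a_{k+1}=\frac1h\int_{t_k}^{t_{k+1}}A_k(t,a_1,\dots,a_k)\dd\hat x_t\in K .
\end{equation}
Let $P(x)$ be the polygonal path with slope $a_k$ on $(t_k,t_{k+1})$. Thus what is measured during one step is carried out during the next.

\begin{proposition}\label{prop:sim}
Suppose $D_N>2nm$. For every $\eps>0$ there is $F\in C_c^\infty(\GG)$ such that
\[
\sup_{x\in\cX}\|\dot y^F(x)-\dot P(x)\|_{L^p}\le\eps .
\]
\end{proposition}

\begin{proof}
We may assume $\eps\le1$, and it is enough to obtain a fixed multiple of $\eps$.

\emph{Step 0: normalization.} A perturbation of the $A_k$ that is small in the norm $\sup_a\int|\cdot|\dd t$, and keeps the bound $M$, changes $a_1,\dots,a_n$ only slightly, uniformly in $x$. This follows by induction on $k$ from the uniform continuity of the original $A_k$. We may therefore assume that $A_k$ is smooth on $\RR\times\RR^{km}$, is bounded by $M$, and vanishes unless $t\in[t_k',t_k'']$, where
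\[
t_k'=t_k+\theta,\qquad t_k''=t_{k+1}-\theta .
\]
Decreasing $\theta\in(0,h/2)$, we also arrange that $(2+R)(n\theta)^{1/p}\le\eps$. The intervals $[t_k,t_k']$, $[t_k',t_k'']$ and $[t_k'',t_{k+1}]$ will be used for writing, reading and amplifying, respectively.

\emph{Step 1: the memory states.} We construct embeddings $\Gamma_k$ of $K^k$ with values in $\GG_{t_k}$, starting from the single point $\Gamma_0=\mathbf 1$. The signature $\Gamma_k(a)$ will represent the record $a=(a_1,\dots,a_k)$.

Suppose $\Gamma_k$ is given, with $k<n$. We have $2km+m\le2nm-m<D_N-1$. So Lemma~\ref{lem:gp} applies with $Q=K^k$, $s=t_k$ and $\lambda(a)=a_k$, and gives $\mu$, $\Phi$ and $\Psi$. The curve $\gamma(t,a)=\Psi(t,a,0)$ is the signature of a path with velocity $a_k$ on $[t_k',t_{k+1}]$.

Since $\Phi$ and $\Psi$ are embeddings, there are functions $v_0,\alpha,\xi\in C_c^\infty(\GG)$ such that, near the respective parameter sets,
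\[
v_0(\Phi(t,a))=\partial_tu(t-t_k,\mu(a)),\qquad \alpha(\Psi(t,a,\zeta))=a,\qquad \xi(\Psi(t,a,\zeta))=\zeta .
\]
Let $\Sigma=\gamma([t_k',t_{k+1}]\times K^k)$. The $m\times m$ matrix $J=(V_1\xi,\dots,V_m\xi)$ equals the identity on $\Sigma$. Choose $H\in C_c^\infty(\GG)$ with $H=J^{-1}$ on an open neighborhood $O$ of $\Sigma$, and put $v=-H\,V_0\xi$.

For a bounded measurable function $c:[t_k',t_{k+1}]\to\RR^m$, consider the signature of the path with velocity
\begin{equation}\label{eq:aux}
\dot y_t=v(g_t)+H(g_t)c_t,\qquad g_{t_k'}=\gamma(t_k',a).
\end{equation}
As long as $g_t\in O$, the chain rule gives
\begin{equation}\label{eq:lin}
\frac{\dd}{\dd t}\xi(g_t)=V_0\xi+J(v+Hc_t)=c_t,\qquad\xi(g_{t_k'})=0 .
\end{equation}
Differentiating $\xi(\gamma(t,a))=0$ in $t$ shows that $v(\gamma(t,a))=a_k$. Hence the solution for $c=0$ is $\gamma(\cdot,a)$. By Gr\"onwall's inequality, $(g,\dot y)$ depends on $c$ in a locally Lipschitz way in $L^\infty$, uniformly in $a\in K^k$. So there is $\delta>0$ such that
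\begin{equation}\label{eq:tube}
\|c\|_\infty\le2\delta R\quad\Longrightarrow\quad g_t\in O\ \text{ and }\ |\dot y_t-a_k|\le\eps\quad\text{on }[t_k',t_{k+1}] .
\end{equation}

Define $\Gamma_{k+1}(a,b)$ to be the endpoint $g_{t_{k+1}}$ of the solution of \eqref{eq:aux} with
\[
c=\delta b\,\mathbf 1_{[t_k'',t_{k+1}]} .
\]
This map is smooth near $K^k\times K$, and \eqref{eq:lin} gives $\xi(\Gamma_{k+1}(a,b))=\delta\theta b$ there. For fixed $b$, it is the embedding $\gamma(t_k',\cdot)$ followed by a flow, and a flow is a diffeomorphism. These two facts show that $\Gamma_{k+1}$ and its differential are injective. So $\Gamma_{k+1}$ is an embedding of $K^{k+1}$.

\emph{Step 2: the feedback on one step.} Fix $k$, keep the notation of Step 1, and let $\eta>0$ be a gain. On $[t_k,t_k']$ we prescribe $\dot y=v_0(g)$. On $[t_k',t_{k+1}]$ we prescribe $\dot y=v(g)+H(g)c$ with
\begin{equation}\label{eq:feedback}
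c_t=\frac\eta h\,A_k\big(t,\alpha(g_t)\big)\dot{\hat x}_t\quad\text{on }[t_k',t_k''],\qquad
c_t=\frac{\delta\,\xi(g_t)}{\eta+\delta(t-t_k'')}\quad\text{on }[t_k'',t_{k+1}] .
\end{equation}
Since $t=\tau(g_t)$ and $\dot{\hat x}^0=1$, these rules have the form $\dot y=F(g)\dot{\hat x}$ for a piecewise readout $F$.

Start exactly at $g_{t_k}=\Gamma_k(a)$ with $a\in K^k$. Let $x\in\cX$, and let $a_{k+1}$ be given by \eqref{eq:scheme}. All limits below are uniform in $a$ and $x$.

On the writing interval, uniqueness gives $g_t=\Phi(t,a)$. So $|\dot y|\le1$ there, and $g_{t_k'}=\gamma(t_k',a)$.

On the reading interval we have $|c_t|\le\eta R/h$. Hence $g_t\to\gamma(t,a)$ and $\alpha(g_t)\to a$ uniformly as $\eta\to0$. For small $\eta$, \eqref{eq:tube} and \eqref{eq:lin} give the exact identity
\[
\xi(g_{t_k''})=\eta b_\eta,\qquad b_\eta=\frac1h\int_{t_k'}^{t_k''}A_k\big(t,\alpha(g_t)\big)\dd\hat x_t\in K .
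\]
Moreover $b_\eta\to a_{k+1}$ as $\eta\to0$.

On the amplifying interval, continue \eqref{eq:aux} with the constant value $c=\delta b_\eta$. By \eqref{eq:tube} and \eqref{eq:lin},
\[
\xi(g_t)=\big(\eta+\delta(t-t_k'')\big)b_\eta .
\]
This continuation therefore satisfies the second rule in \eqref{eq:feedback}. By uniqueness, it is the solution of the feedback equation.

Altogether, $c$ converges in $L^\infty$ to $\delta a_{k+1}\mathbf 1_{[t_k'',t_{k+1}]}$. We conclude that $|\dot y-a_k|\le\eps$ on $[t_k',t_{k+1}]$ for small $\eta$, and that
\begin{equation}\label{eq:onestep}
g_{t_{k+1}}\longrightarrow\Gamma_{k+1}(a,a_{k+1})\qquad(\eta\to0).
\end{equation}

\emph{Step 3: choice of the gains.} The embeddings $\Gamma_k$ do not depend on the gains, so we can choose the gains backwards in time. Put $\rho_n=1$. Given $\rho_{k+1}>0$, choose the gain of step $k$ so small that the conclusions of Step 2 hold and the distance in \eqref{eq:onestep} is at most $\rho_{k+1}/2$. The readout on $[t_k,t_{k+1}]$ is now fixed.

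By Lemma~\ref{lem:stab}(a), there is $\rho_k>0$ with the following property. For all $a\in K^k$ and $x\in\cX$, a solution that starts in $\GG_{t_k}$ within distance $\rho_k$ of $\Gamma_k(a)$ ends within distance $\rho_{k+1}$ of $\Gamma_{k+1}(a,a_{k+1})$, and satisfies
\[
|\dot y|\le2\ \text{ on }[t_k,t_k'],\qquad|\dot y-a_k|\le2\eps\ \text{ on }[t_k',t_{k+1}] .
\]
The solution starting from $g_0=\Gamma_0$ then has these properties for every $k$, by induction. Hence
\[
\|\dot y-\dot P(x)\|_{L^p}\le2\eps+(2+R)(n\theta)^{1/p}\le3\eps .
\]
Lemma~\ref{lem:stab}(b) replaces the piecewise readout by a smooth one.
\end{proof}

\subsection{Exponential Convergence}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $n=\lfloor(D_N-1)/(2m)\rfloor$. Then $D_N>2nm$ and $n\ge D_N/(6m)$. The restriction of the polygon $P$ to $[0,t_{k+1}]$ depends only on $a_1,\dots,a_k$. We may thus take
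\[
A_k(t,a_1,\dots,a_k)=f(t,P),\qquad t\in[t_k,t_{k+1}],
\]
which is continuous by \eqref{eq:H}.

Fix $x\in\cX$ and put $Z_t=\int_0^tf(s,P)\dd\hat x_s$. By \eqref{eq:scheme}, $P_{t_{k+1}}=Z_{t_k}$ for every $k$. Both $P$ and $Z$ have speed at most $R$, so $\|P-Z\|_\infty\le2Rh$. An increment of $P-Z$ over an interval of length $r$ is therefore at most $4R\min(r,h)$. This gives
\[
\|P-Z\|_\beta\le4Rh^{1-\beta} .
\]
Let $y=y(x)$ and $e(t)=\|y-P\|_{\beta;[0,t]}$. By \eqref{eq:H}, we have $|\dot y_t-\dot Z_t|\le2Le(t)$. Then \eqref{eq:morrey} yields
\[
e(t)^p\le2^{p-1}\Big((4Rh^{1-\beta})^p+(2L)^p\int_0^te(s)^p\dd s\Big).
\]
Gr\"onwall's inequality gives $\|y-P\|_\beta\le Ch^{1-\beta}$. Finally, Proposition~\ref{prop:sim} with $\eps=h$ and \eqref{eq:morrey} provide $F$ with $\|y^F-P\|_\beta\le h$ for all $x\in\cX$.
\end{proof}

\begin{remark}
The readout can be a neural network of the same level. Let $\sigma$ be bounded, Lipschitz and non-constant. By \cite{Hornik}, finite sums of terms $c\,\sigma(\langle\ell,g\rangle)$ with $\ell\in T^N(\RR^{1+m})$ approximate each entry of $F$ uniformly on any compact subset of $\GG$. Take a compact neighborhood of the signatures of all paths of speed at most $2\sup|F|+2$. A close approximation of $F$ on this set has solutions that cannot leave it. They are close to $y^F$ in Lipschitz norm by Gr\"onwall's inequality. So Theorem~\ref{thm:main}(i) holds for sums of the elementary readouts of \cite{CCHH}.
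\end{remark}

\subsection{Optimality Among Finite-Dimensional Systems}\label{sec:lower}

Only the first components of $x$ and $y$ will be used, so we write them as scalars. Let $f_*$ be the vector field of the equation
\begin{equation}\label{eq:fstar}
\dd y_t=\dd x_t+\big(t-\tfrac23\big)_+\,\phi(y)\dd t,\qquad
\phi(y)=\min\big\{1,\ \|y_\cdot-y_{\cdot+1/3}\|_{\beta;[0,1/3]}\big\}.
\end{equation}
In the last third of the time interval, this system reports how much the second third differed from the first. It satisfies \eqref{eq:H} with $M=2$ and $L=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $s\in\RR^{D+1}$ satisfy $\sum_j|s_j|=1$. Define a path $u^s$ on $[0,1/3]$ by giving it slope $\operatorname{sign}(s_j)$ on consecutive intervals of lengths $|s_j|/3$. Then $u^{-s}=-u^s$, and $s\mapsto\dot u^s$ is continuous into $L^1$.

The state $z_{1/3}\in\RR^D$ of the model under the control $u^s$ is thus a continuous function on a $D$-dimensional sphere. By the Borsuk--Ulam theorem, there is $u=u^s$ such that $u$ and $-u$ lead to the same state. One of the intervals has length at least $1/(3(D+1))$, so
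\[
\|u\|_{\beta;[0,1/3]}\ge(3(D+1))^{-(1-\beta)} .
\]
Extend both controls by repeating the increments of $u$ on $[1/3,2/3]$, and keep them constant afterwards. The model has the same output increment over $[2/3,1]$ in the two cases. The solution of \eqref{eq:fstar} has increment $\phi(y)/18$ there. This vanishes for the control that starts with $u$. It is at least $\frac1{18}(3(D+1))^{-(1-\beta)}$ for the control that starts with $-u$. For one of the two controls, the model is wrong by at least half of this amount.
\end{proof}

In the supremum norm, the rate is already sharp for a standard equation.

\begin{example}
Let $m=d=1$ and $\beta=0$, and consider the delay equation
\[
\dd y_t=\big(1+y_{(t-1/3)_+}\big)\dd x_t .
\]
Its coefficient is bounded by $2$ along solutions, so it satisfies \eqref{eq:H} after truncation. Take $u$ from the preceding proof, and continue both $u$ and $-u$ with $\dot x_t=\operatorname{sign}(u_{t-1/3})$ on $[1/3,2/3]$. The true increments over this interval differ by $2\int_0^{1/3}|u|$, while those of the model agree. On an interval of length $r$ where $u$ has constant slope $\pm1$, we have $\int|u|\ge r^2/4$. By Cauchy--Schwarz, every model of dimension $D$ has error at least $1/(36(D+1))$. The best level-$N$ Sig-CDE for this equation therefore has error of exact order $N2^{-N}$.
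\end{example}

\subsection{Static Approximation and Unknown Histories}\label{sec:static}

We now show that the exponential rate is lost when the path is not under the system's control. We use the following theorem of Dud\'ik and Schulman \cite{DS}. There is a constant $C$ such that, for every $N\ge2$, there are two distinct binary words of the same length $n$, with $N\le n\le\exp(C\log^2N)$, in which each word of length $N$ occurs equally often as a subsequence.

\begin{proposition}\label{prop:static}
There is a constant $C$ such that the following holds for every $N\ge2$.
\begin{enumerate}[(a)]
\item For every map $F$ on $\GG$, there is a path $y$ of speed at most one with
\[
\big|f_*(1,y)-F(S^N(\hat y)_{0,1})\big|\ge\exp(-C\log^2N).
\]
\item Suppose that \eqref{eq:fstar} and a Sig-CDE of level $N$ are both started at time $1/3$ from a common history of speed at most one. Then, for some such history and some $x\in\cX$, their solutions differ by at least $\exp(-C\log^2N)$ in the $\beta$-H\"older norm.
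\end{enumerate}
\end{proposition}

\begin{proof}
Take two words as above, over the alphabet $\{+,-\}$. They also contain each word of length $j<N$ equally often, since every occurrence of such a word lies in exactly $\binom{n-j}{N-j}$ subsequences of length $N$. Associate with a word $w$ the product $\prod_i(1+T_{w_i})$, where $T_+$ and $T_-$ are non-commuting variables. Its coefficients count subsequences, so the two products agree up to degree $N$.

Substitute $T_\pm=\exp\big((e_0\pm e_1)/(3n)\big)-1$, which has no constant term. By Chen's identity, the two words then define paths $u\ne u'$ on $[0,1/3]$, with slopes $\pm1$ on steps of length $1/(3n)$, such that $S^N(\hat u)=S^N(\hat u')$.

Continue both paths with the increments of $u$ on $[1/3,2/3]$, and keep them constant afterwards. The continued paths have equal level-$N$ signatures at time $1$. Yet $\phi=0$ for the first and $\phi\ge1/(3n)$ for the second. So $F$ is wrong by at least $1/(18n)$ for one of them, which proves (a).

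For (b), use $u$ and $u'$ as histories and the common continuation as the control. The Sig-CDE produces the same increments in both cases. The true increments over $[2/3,1]$ differ by at least $1/(54n)$.
\end{proof}

\section{Signature Stochastic Differential Equations}\label{sec:sde}

The lower bound of Section~\ref{sec:lower} is topological, and it relies on accuracy for \emph{every} control. When the control is random, an event of small probability may be discarded. The memory then needs only finitely many states, and these fit into a signature of fixed level.

Let $X$ be a continuous semimartingale in $\RR^d$ with $X_0=0$, on a filtered space satisfying the usual conditions. Integrals against $\hat X$ are It\^o integrals, and signatures are taken in the Stratonovich sense. We consider the Sig-SDEs
\begin{equation}\label{eq:sigsde}
\dd Y^F_t=F(t,Y^F_t,I_t)\dd\hat X_t,\qquad I_t=\int_0^t(Y^F_s)^1\dd s,\qquad Y_0^F=0 .
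\end{equation}
The arguments of $F$ are the first level of $S(\hat Y^F)_{0,t}$ and one coordinate of its second level. If $F$ is bounded and locally Lipschitz, there is a unique global strong solution. We write $C_b^\infty$ for the smooth functions that are bounded together with their derivatives, and ucp for uniform convergence on $[0,1]$ in probability.

\begin{theorem}\label{thm:sde}
Let $Y$ be a continuous adapted process in $\RR^m$ with $Y_0=0$. Assume one of the following.
\begin{enumerate}[(a)]
\item $Y$ solves $\dd Y_t=f(t,Y)\dd\hat X_t$, where $f$ is continuous in $t$ and satisfies
\[
|f(t,y)-f(t,z)|\le L\sup_{s\le t}|y_s-z_s|
\]
for all continuous paths $y,z$.
\item $m\ge d$, and $Y$ is adapted to the completed natural filtration of $X$.
\end{enumerate}
Then there are $F_j\in C_b^\infty$ such that $Y^{F_j}\to Y$ in ucp.
\end{theorem}

No ellipticity is assumed. Case (b) requires no equation for $Y$. It covers strong solutions of path-dependent SDEs with merely measurable coefficients, and also processes that are not semimartingales. We will use the following standard stability lemma, whose proof is recalled in Appendix~\ref{app:sde}.

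\begin{lemma}\label{lem:sg}
Let $Z^j,R^j$ be continuous adapted processes starting at $0$, and let $G^j$ be predictable, with
\[
Z^j=R^j+\int_0^\cdot G^j\dd\hat X,\qquad|G^j_t|\le L\sup_{s\le t}|Z^j_s| .
\]
If $R^j\to0$ in ucp, then $Z^j\to0$ in ucp.
\end{lemma}

\subsection{Simulation at Level Two}

Let $t_k=kh$ with $h=1/n$, and write $\Delta_k\hat X=\hat X_{t_{k+1}}-\hat X_{t_k}$. Given Borel maps $A_k:(\RR^m)^k\to L(\RR^{1+d},\RR^m)$, define the scheme
\begin{equation}\label{eq:sscheme}
b_k=A_k(b_0,\dots,b_{k-1})\,\Delta_k\hat X,\qquad y_k=b_0+\dots+b_{k-1},\qquad y_0=0 .
\end{equation}

\begin{proposition}\label{prop:ssim}
For every $\eps>0$ there is $F\in C_b^\infty$ such that, with probability at least $1-\eps$,
\[
|Y^F_t-y_k|\le|b_k|+\eps\qquad\text{for all }0\le k<n\text{ and }t\in[t_k,t_{k+1}] .
\]
\end{proposition}

\begin{proof}
Again it suffices to obtain fixed multiples of $\eps$.

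\emph{Step 1: a finite tree.} Translate the dyadic grid of $\RR^m$ so that, almost surely, no $b_k$ lies on a face of any generation. We choose generations $r_{n-1}\le r_{n-2}\le\dots\le r_0$ in this order. Cubes of generation $r_{n-1}$ are to have diameter at most $\eps/n$.

Suppose $r_k$ is chosen, with $k\ge1$. As $r\to\infty$, the matrix $A_k(b_0,\dots,b_{k-1})$ is a limit in probability of functions of the generation-$r$ cubes containing $b_0,\dots,b_{k-1}$. Hence, for $r=r_{k-1}$ large, there is such a function $A_k'$ with the following property. With probability at least $1-\eps/n$, the vectors $A_k'\Delta_k\hat X$ and $b_k$ lie in the interior of the same cube of generation $r_k$. For $k=0$ take $A_0'=A_0$. Since the generations are ordered, $A_k'$ is a function of the generation-$r_j$ cubes containing $b_j$, $j<k$.

Now keep only finitely many cubes and shrink them slightly. We obtain finite families $\cC_k$ of disjoint closed cubes and a number $\rho>0$. We also obtain a matrix $A_\nu$ for each \emph{node} $\nu\in\cC_0\times\dots\times\cC_{k-1}$ of length $k<n$. On an event $\Omega_0$ of probability at least $1-2\eps$, the following holds for all $k$:
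\begin{equation}\label{eq:tree}
b_k\in C_k\in\cC_k,\qquad\text{and $C_k$ contains the closed $2\rho$-ball around }A_{\nu_k}\Delta_k\hat X,
\end{equation}
where $\nu_k=(C_0,\dots,C_{k-1})$.

\emph{Step 2: labels.} For each non-empty node $\nu$ of length at most $n$, choose a point $c_\nu$ in its last cube. Write $\nu|j$ for the prefix of $\nu$ of length $j$. For $\nu$ of length $k$, set
\[
y_\nu=\sum_{j=1}^kc_{\nu|j},\qquad i_\nu=h\sum_{j=1}^ky^1_{\nu|j} .
\]
The point $c_\nu$ enters $y_\nu$ and $i_\nu$, but not the labels of other nodes of the same length. For a generic choice, the $y_\nu$ of a given length are therefore pairwise distinct, and so are the $i_\nu$. On $\Omega_0$ we have $|y_{\nu_k}-y_k|\le\eps$. The system will recognize the current node from $Y$ while it reads the noise, and from $I$ while it moves.

\emph{Step 3: the feedback.} We choose tolerances $\rho_k\le\eps$ backwards, starting from $\rho_n=\eps$. On a common event of high probability, they will be such that the condition
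\begin{equation}\label{eq:inv}
|Y^F_{t_k}-y_{\nu_k}|\le\rho_k,\qquad|I_{t_k}-(i_{\nu_k}-hy^1_{\nu_k})|\le\rho_k
\end{equation}
passes from $k$ to $k+1$. It holds for $k=0$, since the labels of the empty node are zero.

Let $\rho_{k+1}$ be given. In the rest of this step, $\nu$ ranges over nodes of length $k$. Choose $\kappa\in(0,\rho_{k+1}/3]$ so that the closed $3\kappa$-neighborhoods of the $y_\nu$ are disjoint, and likewise those of the $i_\nu$. Choose $\eta\in(0,1)$ so that
\begin{equation}\label{eq:gain}
\eta\,\max_\nu\ \sup_{t\in[t_k,t_{k+1}]}|A_\nu(\hat X_t-\hat X_{t_k})|\le\kappa/4
\end{equation}
with probability at least $1-\eps/n$. Put $\rho_k=\min(\eta\rho,\kappa/4)$. Let $\Lambda$ bound $|y_\nu|+|z|$ for all $\nu$ and all $z\in C\in\cC_k$. Choose $\theta\in(0,h)$ so that $\theta\Lambda\le\kappa/4$ and so that, with $t''=t_{k+1}-\theta$,
\begin{equation}\label{eq:pause}
\max_\nu|A_\nu(\hat X_{t_{k+1}}-\hat X_{t''})|\le\rho
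\end{equation}
with probability at least $1-\eps/n$.

On $[t_k,t'']$, let $F$ be a function of $y$ in $C_c^\infty$ that equals $\eta A_\nu$ on the $\kappa$-ball around $y_\nu$, for each $\nu$. Suppose that \eqref{eq:tree}, \eqref{eq:inv}, \eqref{eq:gain} and \eqref{eq:pause} hold, and write $\nu=\nu_k$. Then
\[
Y^F_t=Y^F_{t_k}+\eta A_\nu(\hat X_t-\hat X_{t_k}),\qquad|Y^F_t-y_\nu|\le\kappa/2\qquad\text{on }[t_k,t''] .
\]
It follows that $Y^F_{t''}\in y_\nu+\eta C_k$ and $|I_{t''}-i_\nu|\le\kappa$.

On $[t'',t_{k+1}]$ we use a pure drift. For each $\nu$, choose a smooth, compactly supported, time-dependent vector field $W_\nu$ on $\RR^m$ whose flow acts in two stages. First it dilates each set $y_\nu+\eta C$, $C\in\cC_k$, about $y_\nu$ onto $y_\nu+C$. Then it contracts each cube $y_\nu+C$ linearly towards the point $y_{(\nu,C)}$, until the cube lies within distance $\rho_{k+1}$ of that point. Such a field exists because the cubes are compact and disjoint. Let the drift be $\sum_\nu\chi_\nu(I)W_\nu(t,y)$, where the cutoff $\chi_\nu$ equals one within distance $2\kappa$ of $i_\nu$ and vanishes beyond distance $3\kappa$.

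Along the flow of $W_\nu$, we have $|Y^F_t-y_\nu|\le\max_{z\in C_k}|z|\le|b_k|+\eps$. So $I$ changes by at most $\theta\Lambda$ and stays within $2\kappa$ of $i_\nu$. The solution therefore follows this flow up to time $t_{k+1}$. Since $i_{\nu_k}=i_{\nu_{k+1}}-hy^1_{\nu_{k+1}}$, condition \eqref{eq:inv} holds for $k+1$. Throughout the step, $|Y_t^F-y_k|\le|b_k|+2\eps$. The total exceptional probability is at most $4\eps$.

\emph{Step 4: smoothing.} The readout just defined is bounded, Lipschitz in $(y,I)$, and smooth except at finitely many times. Multiply it by smooth cutoffs in $t$ that vanish near those times and tend to one elsewhere. The corresponding solutions converge to $Y^F$ in ucp, by Lemma~\ref{lem:sg} and dominated convergence for stochastic integrals.
\end{proof}

\subsection{Dynamic Universal Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:sde}]
It suffices to find schemes \eqref{eq:sscheme}, with $n\to\infty$, for which $\max_k|y_k-Y_{t_k}|\to0$ in probability. Indeed, the continuity of $Y$ then gives $\max_k|b_k|\to0$ in probability, and Proposition~\ref{prop:ssim} concludes.

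In case (a), let $\Pi$ denote polygonal interpolation on the grid. Define the Euler approximation by
\[
\dd Y^n_t=f(t_k,\Pi Y^n)\dd\hat X_t,\qquad t\in[t_k,t_{k+1}] .
\]
Its values on the grid form a scheme \eqref{eq:sscheme}. Apply Lemma~\ref{lem:sg} with $Z^n=Y^n-Y$ and $G^n_t=f(t_k,\Pi Y^n)-f(t_k,\Pi Y)$. The remainder $R^n$ is the integral of $f(t_k,\Pi Y)-f(t,Y)$ against $\hat X$. This integrand tends to zero uniformly, almost surely. So $R^n\to0$ in ucp, and hence $Y^n\to Y$ in ucp.

In case (b), fix $\eps>0$. Choose a dyadic grid $(s_j)$ such that, with probability at least $1-\eps$, the oscillation of $Y$ on each of its intervals is at most $\eps$. Up to null sets, $Y_{s_j}$ is measurable with respect to the values of $X$ at dyadic times in $[0,s_j]$. Hence, for every sufficiently fine dyadic grid $(t_k)$, there are Borel functions $\phi_j$ of $(X_{t_k})_{t_k\le s_j}$ such that, with probability at least $1-\eps$,
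\[
\max_j|\phi_j-Y_{s_j}|\le\eps,\qquad\max_k|\Delta_kX|\le\eps .
\]
View $\RR^d$ as a subspace of $\RR^m$. For $s_j\le t_k<s_{j+1}$, put $z_k=\phi_j$ and $y_{k+1}=z_k+\Delta_kX$.

By induction, $\Delta_0X,\dots,\Delta_{k-1}X$ and $z_k$ are Borel functions of $y_1,\dots,y_k$. Therefore
\[
b_k=\frac{z_k-y_k}{h}\,(t_{k+1}-t_k)+\Delta_kX
\]
has the form \eqref{eq:sscheme}. With probability at least $1-2\eps$, we have $\max_k|y_k-Y_{t_k}|\le3\eps$.
\end{proof}

Allowing the level to grow, we can return to the elementary readouts of \cite{CCHH}.

\begin{corollary}\label{cor:elem}
Let $\sigma$ be bounded, Lipschitz and strictly monotone.
\begin{enumerate}[(a)]
\item Every process $Y$ as in Theorem~\ref{thm:sde} is a ucp limit of unique global solutions of Sig-SDEs
\begin{equation}\label{eq:elem}
\dd\tilde Y^i_t=\sum_{l=0}^d\Big(c_0+c_1\sigma\big(\langle\ell^{il},S(\hat{\tilde Y})_{0,t}\rangle\big)\Big)\dd\hat X^l_t,\qquad\ell^{il}\in T(\RR^{1+m}).
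\end{equation}
\item If $X$ is a scalar Brownian motion, then the laws of the solutions of \eqref{eq:sigsde}, and also those of \eqref{eq:elem}, are weakly dense among all laws of continuous paths in $\RR^m$ starting at $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), it suffices to approximate $Y^F$ with $F\in C_b^\infty$. Choose $c_0$ and $c_1>0$ so that the entries of $F$ take values in a compact subset of the open interval $c_0+c_1\sigma(\RR)$. Approximate the continuous functions $\sigma^{-1}((F^{il}-c_0)/c_1)$ locally uniformly by polynomials $q_j^{il}$ in $(t,y,I)$, and put $F_j^{il}=c_0+c_1\sigma(q_j^{il})$. By the shuffle identity, these polynomials are linear functionals of the signature. So $F_j$ defines an equation of the form \eqref{eq:elem}.

The $F_j$ are locally Lipschitz and uniformly bounded. Hence the solutions $Y^{F_j}$ are unique and global, and their suprema are bounded in probability. It follows that the integral of $F_j-F$ along $Y^{F_j}$ tends to zero in ucp. Lemma~\ref{lem:sg} gives $Y^{F_j}\to Y^F$.

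For (b), fix a target law and $\delta>0$. Since $X_\delta$ has no atoms, some Borel function of $X_\delta$ is a random path $Z$ with the target law. The process $Z_{(t-\delta)_+}$ satisfies hypothesis (b) of Theorem~\ref{thm:sde}, and its law tends to the target as $\delta\to0$.
\end{proof}

\begin{remark}
Level two cannot be lowered in Theorem~\ref{thm:sde}. Let $m=d=1$ and let $X$ be a Brownian motion. A Sig-SDE of level one is a scalar Markovian SDE. By the comparison theorem, $\mathbb E[\tanh Y_1\mid Y_{1/2}]$ is then a nondecreasing function of $Y_{1/2}$. Hence $\operatorname{Cov}(\tanh Y_{1/2},\tanh Y_1)\ge0$, and this inequality survives convergence in law.

Now take a continuous function $c$, supported in $[1/2,1]$, with $\int c=2$. The solution of $\dd Y_t=\dd X_t-c(t)Y_{t\wedge1/2}\dd t$ has $Y_{1/2}=X_{1/2}$ and $Y_1=(X_1-X_{1/2})-X_{1/2}$. For this process the covariance is negative.
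\end{remark}

\appendix
\section{Auxiliary Results}

\subsection{Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Since $F$ is bounded, solutions that start in a compact set stay in a compact set, independently of $x\in\cX$. On that set, \eqref{eq:lift} is uniformly Lipschitz in $g$ at each fixed time. Gr\"onwall's inequality gives (a).

For (b), take $\tilde F=\chi(\tau)F$, where $\chi$ is smooth with values in $[0,1]$ and has compact support in $(0,1)$ away from the partition points. Then $\tilde F\in C_c^\infty(\GG)$. Gr\"onwall's inequality gives $\|\tilde g-g\|_\infty\le C\|1-\chi\|_{L^1(0,1)}$, with $C$ independent of $\chi$ and $x$. Hence $\|\dot y^{\tilde F}-\dot y^F\|_{L^p}\le C'\|1-\chi\|_{L^p(0,1)}$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
For a Lipschitz path $u$ on an interval $[0,T]$, with $g_t=S^N(\hat u)_{0,t}$, put
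\[
\mathcal V(u)=\operatorname{span}\{\Ad_{g_t}e_i:\ 0\le t\le T,\ 1\le i\le m\}\subset\fg_0 .
\]
Choose a piecewise linear $u$, on any interval, for which $\dim\mathcal V(u)$ is maximal. Appending segments cannot enlarge $\mathcal V(u)$. Hence $\Ad_{g_Tg'}e_i\in\mathcal V(u)$ for every finite product
\[
g'=\prod_j\exp\big(s_j(e_0+v_j)\big),\qquad s_j\ge0,\quad v_j\in\RR^m .
\]
This condition is polynomial in the $s_j$, so it holds for all real $s_j$. The resulting products exhaust $\GG$, because the vectors $e_0+v$ generate $\fg$. Thus $\mathcal V(u)$ contains the span of all $\Ad_ge_i$ with $g\in\GG$ and $i\ge1$. That span is an ideal containing $e_1,\dots,e_m$, so $\mathcal V(u)=\fg_0$.

Rescalings of time and of space act by automorphisms that preserve $\fg_0$ and the lines $\RR e_i$. We may therefore assume that $T=\theta$ and $|\dot u|\le1/2$. A finite spanning set remains spanning under small perturbations, so after mollification we may assume that $u$ is smooth.

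By variation of constants, the derivative of the signature in a direction $\varphi$ is
\[
\frac{\dd}{\dd r}\Big|_{r=0}S^N\big(\widehat{u+r\varphi}\big)_{0,\theta}=\Big(\int_0^\theta\Ad_{g_t}\dot\varphi_t\dd t\Big)g_\theta .
\]
Since $\mathcal V(u)=\fg_0$, there are smooth paths $\varphi_1,\dots,\varphi_{D_N-1}$ for which these integrals form a basis of $\fg_0$. Put $u(t,\mu)=u_t+\sum_j\mu_j\varphi_j(t)$, and apply the inverse function theorem on a small ball $U$.
\end{proof}

\subsection{Section \ref{sec:sde}}\label{app:sde}

\begin{proof}[Proof of Lemma~\ref{lem:sg}]
Let $\Lambda_t$ be the sum of $t$, the trace of the quadratic variation of $X$ on $[0,t]$, and the total variation of its finite variation part on $[0,t]$. Put $T_r=1\wedge\inf\{t:\Lambda_t\ge r\}$. Fix $\eps,r_0>0$, and stop $Z^j$ as soon as $|R^j|$ reaches $\eps$ or $|Z^j|$ reaches $1$. For the stopped process, let $\psi(r)=\mathbb E\sup_{t\le T_r}|Z^j_t|^2$.

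Doob's inequality, Cauchy--Schwarz and the time change $T_r$ give
\[
\psi(r)\le2\eps^2+C\int_0^r\psi(s)\dd s,\qquad r\le r_0,
\]
where $C$ depends only on $r_0$, $L$ and the dimensions. Hence $\psi(r_0)\le2\eps^2e^{Cr_0}$. For $\delta\in(0,1)$ it follows that the original process satisfies
\[
\mathbb P\big(\|Z^j\|_\infty>\delta\big)\le\mathbb P(\Lambda_1\ge r_0)+\mathbb P\big(\|R^j\|_\infty\ge\eps\big)+2\eps^2\delta^{-2}e^{Cr_0} .
\]
Let $j\to\infty$, then $\eps\to0$, and finally $r_0\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABPR} E.~Abi Jaber, D.~Bastide, R.~P\'echeul and C.~Rey. Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087, 2026.

\bibitem{Bismut} J.-M.~Bismut. An example of interaction between information and control: the transparency of a game. \emph{IEEE Trans. Automat. Control} 18 (1973), 518--522.

\bibitem{CCHH} T.~Carrondo, C.~Cuchiero, P.~P.~Hager and F.~N.~Harang. Dynamic universal approximation via signature controlled differential equations. arXiv:2607.13886, 2026.

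\bibitem{CP} M.~Ceylan and D.~J.~Pr\"omel. Global universality via discrete-time signatures. arXiv:2603.09773, 2026.

\bibitem{CST} C.~Cuchiero, P.~Schmocker and J.~Teichmann. Global universal approximation of functional input maps on weighted spaces. \emph{Constr. Approx.} 63 (2026), 537--612.

\bibitem{CSFT} C.~Cuchiero, S.~Svaluto-Ferro and J.~Teichmann. Signature SDEs from an affine and polynomial perspective. arXiv:2302.01362, 2023.

\bibitem{DHM} R.~DeVore, R.~Howard and C.~Micchelli. Optimal nonlinear approximation. \emph{Manuscripta Math.} 63 (1989), 469--478.

\bibitem{DS} M.~Dud\'ik and L.~J.~Schulman. Reconstruction from subsequences. \emph{J. Combin. Theory Ser. A} 103 (2003), 337--348.

\bibitem{Fliess} M.~Fliess. Un outil alg\'ebrique: les s\'eries formelles non commutatives. In \emph{Mathematical Systems Theory (Udine, 1975)}. Springer, 1976.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

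\bibitem{HiPPO} A.~Gu, T.~Dao, S.~Ermon, A.~Rudra and C.~R\'e. HiPPO: recurrent memory with optimal polynomial projections. \emph{NeurIPS}, 2020.

\bibitem{Hornik} K.~Hornik. Approximation capabilities of multilayer feedforward networks. \emph{Neural Networks} 4 (1991), 251--257.

\bibitem{HSSWZ} B.~Horvath, W.~Su, W.~Su, B.~Wang and R.~Zhang. How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865, 2026.

\bibitem{Isidori} A.~Isidori. \emph{Nonlinear Control Systems}, third edition. Springer, 1995.

\bibitem{KS} F.~Kappel and D.~Salamon. Spline approximation for retarded systems and the Riccati equation. \emph{SIAM J. Control Optim.} 25 (1987), 1082--1117.

\bibitem{LLN} D.~Levin, T.~Lyons and H.~Ni. Learning from the past, predicting the statistics for the future, learning an evolving system. arXiv:1309.0260, 2013.

\bibitem{ASS} I.~Perez Arribas, C.~Salvi and L.~Szpruch. Sig-SDEs model for quantitative finance. \emph{ACM International Conference on AI in Finance}, 2020.

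\bibitem{Pinkus} A.~Pinkus. A simple proof of the Hobby--Rice theorem. \emph{Proc. Amer. Math. Soc.} 60 (1976), 82--84.

\bibitem{SYC} T.~Sauer, J.~A.~Yorke and M.~Casdagli. Embedology. \emph{J. Stat. Phys.} 65 (1991), 579--616.

\bibitem{Sussmann} H.~J.~Sussmann. Semigroup representations, bilinear approximation of input-output maps, and generalized inputs. In \emph{Mathematical Systems Theory (Udine, 1975)}. Springer, 1976.

\bibitem{SJ} H.~J.~Sussmann and V.~Jurdjevic. Controllability of nonlinear systems. \emph{J. Differential Equations} 12 (1972), 95--116.

\bibitem{VKE} A.~Voelker, I.~Kaji\'c and C.~Eliasmith. Legendre memory units: continuous-time representation in recurrent neural networks. \emph{NeurIPS}, 2019.

\bibitem{Wits} H.~S.~Witsenhausen. A counterexample in stochastic optimum control. \emph{SIAM J. Control} 6 (1968), 131--147.

\end{thebibliography}
\end{document}
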